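\documentclass[pra,10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title{Entanglement monotones from all covariants of multi-qubit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every polynomial covariant of a multi-qubit system defines an
entanglement monotone through its Mahler measure. For degree $n$ and largest
order $k$, the Mahler measure may be raised to the power $4/(n+k)$. The
Euclidean norm of the covariant also gives a monotone when $k^2\le n$, and we
extend this criterion to all local dimensions. The criterion and the exponents
are optimal for $n=3$ and all $n\ge5$. We also study separable operations. As
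examples we treat Pl\"ucker coordinates, three-qubit states and localizable
entanglement.
\end{abstract}

\maketitle

\section{Introduction}

Invariant theory is a main source of multipartite entanglement monotones that
can be evaluated without optimization. Verstraete, Dehaene and De Moor
\cite{VDD} showed that every homogeneous invariant of determinant-one local
operations gives a monotone. Eltschka, Bastin, Osterloh and Siewert
\cite{EBOS} found that for qubits its degree may be as large as four, and no
larger. All these monotones vanish on the null cone, which contains the $W$
states. Heydari \cite{Heydari}, following related work of Emary \cite{Emary}
and L\'evay \cite{Levay}, used instead the squared Pl\"ucker coordinates of the
one-qubit coefficient matrices. Their sum is the Meyer--Wallach measure
\cite{MW} up to normalization. It is positive on the null cone outside the
product states, but it depends only on the one-qubit spectra.

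Invariants and Pl\"ucker coordinates are both examples of \emph{covariants},
that is, polynomial maps that commute with local operations. Covariants are the
standard tool for classifying states under stochastic local operations
\cite{BLT}, and their norms are local unitary invariants \cite{LTT}. Much less
is known about their monotonicity. Szalay \cite{Szalay} recently proved that
the norm of the cubic covariant of three qubits is a monotone. Parella-Dilm\'e
et al.\ \cite{Parella} studied the norms of all Schur--Weyl components of
$\psi^{\otimes n}$, and obtained convertibility constraints from the invariant
components. Other polynomial monotones come from contractions of $\psi$ with
$\bar\psi$ \cite{BL,OB,GJK}, and Vrana \cite{Vrana} built monotones from
Schur--Weyl projections in the limit of many copies. To our knowledge, there is
no general theorem for individual covariants of finite degree.

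In this paper we prove such theorems.
\begin{enumerate}
\item The Mahler measure of \emph{every} multi-qubit covariant is a monotone,
once raised to an explicit power (Theorem~\ref{t:mahler}).
\item In any local dimension, the norm of a covariant gives a monotone if its
Young diagrams satisfy one inequality. For qubits the inequality is
$k^2\le n$ (Theorem~\ref{t:norm}).
\item For $n=3$ and $n\ge5$, neither this inequality nor the qubit exponents
can be improved, for any diagram (Theorem~\ref{t:sharp}).
\item A stronger condition gives monotonicity under separable operations
(Theorem~\ref{t:sep}). Without it, one of our monotones increases under a
separable operation, so it does not follow from bipartite monotones.
\end{enumerate}
The exponent of Ref.~\cite{EBOS}, the monotonicity of the three-qubit
concurrence of assistance \cite{GMS} and the monotonicity theorem of
Ref.~\cite{Szalay} are special cases. The reduction of monotonicity to
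concavity along local measurements is standard \cite{Vidal,OB}. The Mahler
measure over spheres comes from the theory of heights \cite{Philippon}.
Factorization of spin states was used for logarithmic integrals by Lieb
\cite{Lieb}, and Mintert and \.Zyczkowski \cite{MZ} obtained bipartite
monotones from integrals of the Husimi function.

We now fix the notation. The Hilbert space is
$\mathcal H=\C^{N_1}\otimes\cdots\otimes\C^{N_m}$, and $\rho_j$ is the reduced
state of party $j$. A local unitary invariant function $E$ of unit vectors is
an \emph{entanglement monotone} if
\begin{equation}\label{e:mono}
\sum_{\nu:\,p_\nu>0}p_\nu\,E\big(A_\nu\psi/\sqrt{p_\nu}\big)\le E(\psi),
\qquad p_\nu=\|A_\nu\psi\|^2,
\end{equation}
for every measurement $\{A_\nu\}$ by one party,
$\sum_\nu A_\nu^\dagger A_\nu=1$. Then $E$ does not increase on average under
local operations and classical communication (LOCC), and its convex roof is a
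monotone for mixed states \cite{Vidal}. If $E\ge0$ satisfies (\ref{e:mono}),
then so does $E^s$ for $0<s\le1$, by concavity. We can therefore treat each
party separately, with the largest exponent allowed for that party.

\section{Covariants and Mahler measure}

In this section we collect the definitions. A general reference is
Ref.~\cite{FH}. Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_N\ge0)$ be a
partition of $n$, and let $\pi_\lambda$ be the irreducible representation of
$GL(N,\C)$ on $V_\lambda\subset(\C^N)^{\otimes n}$. The space $V_\lambda$ has
an orthonormal basis of weight vectors. On a vector of weight $\mu$, the matrix
$\mathrm{diag}(a_1,\ldots,a_N)$ acts as $\prod_i a_i^{\mu_i}$. Every weight
lies in the convex hull of the permutations of $\lambda$.

A \emph{covariant} of degree $n\ge1$ and type $(\lambda^1,\ldots,\lambda^m)$ is
a homogeneous polynomial map
$T:\mathcal H\to V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^m}$ of degree $n$
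such that
\begin{equation}
T(A_1\otimes\cdots\otimes A_m\psi)=
\pi_{\lambda^1}(A_1)\otimes\cdots\otimes\pi_{\lambda^m}(A_m)\,T(\psi).
\end{equation}
In statements about the norm $\|T(\psi)\|$ we also allow $T$ to be a finite
direct sum of covariants of the same type. The proofs are unchanged.

For a qubit, $\lambda=(l+k,l)$ with $n=2l+k$, and $k$ is called the
\emph{order}. Then $V_\lambda$ is the space of binary forms of degree $k$, with
\begin{equation}
\pi_\lambda(A)f(x)=(\det A)^l f(A^Tx),\qquad
\Big\|\sum_i c_i\,x_0^{k-i}x_1^i\Big\|^2=\sum_i\binom ki^{-1}|c_i|^2 .
\end{equation}
So the value of an $m$-qubit covariant is a form $f(x_1,\ldots,x_m)$ of degree
$k_j$ in $x_j\in\C^2$. Invariants are the covariants with all $k_j=0$. The
\emph{Mahler measure} of $f$ is
\begin{equation}
M(f)=\exp\Big(\frac12\sum_j k_j+\int\log|f(x_1,\ldots,x_m)|\,dx_1\cdots dx_m\Big),
\qquad M(0)=0,
\end{equation}
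where $dx_j$ is the uniform probability measure on the unit sphere of $\C^2$.
The integral is finite for $f\ne0$. The measure $M$ is multiplicative and
invariant under local unitaries. Write $r\cdot x=r_0x_0+r_1x_1$. Since
$|x_0|^2$ is uniformly distributed on $[0,1]$, we have
$\int\log|r\cdot x|\,dx=\log\|r\|-\frac12$. Hence, for one variable,
\begin{equation}\label{e:roots}
M\Big(\prod_i r_i\cdot x\Big)=\prod_i\|r_i\|.
\end{equation}

\section{Mahler measure and multipartite entanglement}

\begin{theorem}\label{t:mahler}
Let $T$ be any $m$-qubit covariant of degree $n$ and orders
$k_1,\ldots,k_m$. Then $M(T(\psi))^{2\alpha}$ is an entanglement monotone for
\begin{equation}
0<\alpha\le\frac{2}{n+\max_jk_j}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a qubit $j$, put $k=k_j$ and $l=(n-k)/2$, and let $y$ denote the variables
of the other qubits. If $T(\psi)=0$, then $T$ vanishes on every outcome, so
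assume $T(\psi)\ne0$. For almost every $y$, the binary form $T(\psi)(\cdot,y)$
is a nonzero multiple of $\prod_{i=1}^k r_i(y)\cdot x_j$, with unit vectors
$r_i(y)$. An operator $A$ on qubit $j$ replaces $r_i$ by $Ar_i$ and multiplies
the form by $(\det A)^l$. With $X=A^\dagger A$, Eq.~(\ref{e:roots}) and
Fubini's theorem give
\begin{equation}\label{e:key}
\frac{M(T(A\psi))^2}{M(T(\psi))^2}
=(\det X)^l\exp\int\sum_{i=1}^k\log\bra{r_i}X\ket{r_i}\,dy .
\end{equation}
Define the density matrix $\tau=k^{-1}\int\sum_i\ket{r_i}\bra{r_i}\,dy$, with
$\tau$ arbitrary if $k=0$. By Jensen's inequality, (\ref{e:key}) is at most
$(\det X)^l(\tr\tau X)^k$.

Now take a measurement on qubit $j$, and put
$X_\nu=A_\nu^\dagger A_\nu/p_\nu$ for $p_\nu>0$. Since $\tr\rho_jX_\nu=1$, the
eigenvalues of $X_\nu$ satisfy $\xi_1\ge1\ge\xi_2$. The inequality
$(\xi_1-1)(1-\xi_2)\ge0$ says that $\det X_\nu\le\tr X_\nu-1$. The inequality
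of arithmetic and geometric means then gives, for
$\psi_\nu=A_\nu\psi/\sqrt{p_\nu}$,
\begin{equation}
\left(\frac{M(T(\psi_\nu))}{M(T(\psi))}\right)^{2/(l+k)}
\le\frac{l(\tr X_\nu-1)+k\tr\tau X_\nu}{l+k}.
\end{equation}
Because $\sum_\nu p_\nu=1$ and $\sum_\nu p_\nu X_\nu\le1$, the average of the
right side is at most one. This is (\ref{e:mono}) with
$\alpha=1/(l+k)=2/(n+k)$.
\end{proof}

The monotone vanishes exactly where $T$ does. For an invariant, $M(T)=|T|$ and
the largest power is $|T|^{4/n}$, as in Ref.~\cite{EBOS}.

\section{Norms of covariants and multipartite entanglement}

The squared norm of a covariant is a polynomial in $\psi$ and $\bar\psi$, so it
is easier to compute and to measure. In this section the local dimensions are
arbitrary. Let $\bar\lambda_i=\lambda_{N+1-i}$ be the reversed partition, and
put
\begin{equation}
\delta(\lambda)=\frac12\sum_{i=1}^N
\frac{(\lambda_i-\bar\lambda_i)^2}{\lambda_i+\bar\lambda_i},
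\end{equation}
omitting terms with zero denominator. For a qubit, $\delta=k^2/n$. For $n\ge2$
and $k^2\le n$, define
\begin{equation}
\beta(n,0)=\frac2n,\qquad
\beta(n,k)=\frac{2n-1-k^2}{n^2-k^2}\quad(k\ge1).
\end{equation}

\begin{theorem}\label{t:norm}
Let $T$ be a covariant of degree $n$ and type $(\lambda^1,\ldots,\lambda^m)$.

(a) If $\delta(\lambda^j)\le1$ for all $j$, then $\|T(\psi)\|^{2/n}$ is an
entanglement monotone.

(b) For qubits, if $n\ge2$ and $k_j^2\le n$ for all $j$, then
$\|T(\psi)\|^{2\alpha}$ is an entanglement monotone for
$0<\alpha\le\min_j\beta(n,k_j)$.
\end{theorem}

The proof rests on a variance inequality. For $h\in\mathbf R^N$ we write
$h^2=(h_1^2,\ldots,h_N^2)$.

\begin{lemma}\label{l:var}
Let $\mu$ be a random weight of $V_\lambda$, with any distribution. Put
$Y=\mu\cdot h$ and $Q=\Ex(\mu\cdot h^2)-(\Ex Y)^2/n$. Then $Q\ge0$ and
$\Var Y\le\delta(\lambda)\,Q$.
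\end{lemma}

\begin{proof}
Since $\sum_i\mu_i=n$, adding a constant to $h$ changes neither $\Var Y$ nor
$Q$. So assume $\Ex Y=0$. Then $Q\ge0$, and the claim
$\Ex Y^2\le\delta\,\Ex(\mu\cdot h^2)$ is linear in the distribution of $\mu$.
The distributions with $\Ex Y=0$ form a polytope whose vertices are supported
on at most two weights. For a single weight, $Y=0$ and there is nothing to
prove.

Let $\mu$ equal $v$ or $v'$ with probabilities $p,q>0$, and put $w=pv+qv'$. By
the Cauchy--Schwarz inequality,
\begin{equation}
\Var Y=pq\big((v-v')\cdot h\big)^2
\le(w\cdot h^2)\sum_{i:\,w_i>0}\frac{pq(v_i-v_i')^2}{w_i}
=Q\Big(n-\sum_iG(v_i,v_i')\Big),
\end{equation}
where $G(s,t)=st/(ps+qt)$ and $G(0,0)=0$. The last step uses
$pq(s-t)^2=(ps+qt)(qs+pt)-st$.

The function $G$ is a weighted harmonic mean, so it is concave. Thus the
minimum of $\sum_iG(v_i,v_i')$ over the convex hull of the weights is attained
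when $v$ and $v'$ are permutations of $\lambda$. Moreover
$\partial_s\partial_tG=2pqst/(ps+qt)^3\ge0$. By the rearrangement inequality,
the minimum is attained when they are oppositely ordered. Finally
$G(s,t)+G(t,s)\ge4st/(s+t)$, so
\begin{equation}
\sum_iG(v_i,v_i')\ge\sum_iG(\lambda_i,\bar\lambda_i)
\ge\sum_i\frac{2\lambda_i\bar\lambda_i}{\lambda_i+\bar\lambda_i}
=n-\delta(\lambda).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:norm}]
Fix a party $j$, put $\lambda=\lambda^j$, and let $\psi$ be a unit vector with
$T(\psi)\ne0$. For $X\ge0$ acting on party $j$, define
\begin{equation}
\Phi(X)=\|T(\sqrt X\psi)\|^2=\bra{T(\psi)}\pi_\lambda(X)\ket{T(\psi)} .
\end{equation}
This polynomial is nondecreasing in $X$, because $\pi_\lambda(X)$ is a
restriction of $X^{\otimes n}$. It suffices to show that $\Phi^\alpha$ is
concave on $\{X\ge0:\tr\rho_jX=1\}$. Indeed, with $X_\nu$ as before, we then
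have
\begin{equation}
\sum_\nu p_\nu\Phi(X_\nu)^\alpha
\le\Phi\Big(\sum_\nu p_\nu X_\nu\Big)^\alpha\le\Phi(1)^\alpha .
\end{equation}
By continuity we need only consider positive definite points $X_0$. Replacing
$\psi$ by the unit vector $\sqrt{X_0}\psi$ moves such a point to $X=1$. So we
must check the second derivative at $1$ in a Hermitian direction $H\ne0$ with
$\tr\rho_jH=0$.

Choose the local basis so that $H=\mathrm{diag}(h)$. The squared norms of the
weight components of $T(\psi)/\|T(\psi)\|$ define a random weight $\mu$, and
$\Phi(1+tH)=\Phi(1)\,\Ex\prod_i(1+th_i)^{\mu_i}$. Therefore
\begin{equation}\label{e:D}
\frac{d^2}{dt^2}\Phi(1+tH)^\alpha\Big|_{t=0}=\alpha\Phi(1)^\alpha D,\qquad
D=\Var Y-Q+\Big(\alpha-\frac1n\Big)(\Ex Y)^2 .
\end{equation}
For $\alpha=1/n$, Lemma~\ref{l:var} gives $D\le(\delta-1)Q\le0$. This proves
(a).

For (b), the condition $\tr\rho_jH=0$ lets us rescale $H$ so that
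$h=(1-\theta,-\theta)$ with $0\le\theta\le1$. Write
$\mu=\frac12(n+U,n-U)$, where $|U|\le k$, and put $u=\Ex U$. Then
$Y=\frac12(n+U)-n\theta$, and
\begin{equation}\label{e:three}
\Var Y\le\frac{k^2-u^2}4,\qquad Q=\frac{n^2-u^2}{4n},\qquad
|\Ex Y|\le\frac{n+|u|}2 .
\end{equation}
Put $a=n-k^2\ge0$ and $b=1-1/n$. For $\alpha\ge1/n$ we obtain
\begin{equation}\label{e:4D}
4D\le\Big(\alpha-\frac1n\Big)(n+|u|)^2-a-bu^2 .
\end{equation}
If $k=0$, then $u=0$ and the right side vanishes at $\alpha=2/n$. If $k\ge1$,
then $\beta(n,k)-1/n=ab/(a+bn^2)$. At $\alpha=\beta(n,k)$ the right side of
(\ref{e:4D}) equals
\begin{equation}\label{e:square}
-\frac{(a-bn|u|)^2}{a+bn^2}\le0 .\qedhere
\end{equation}
\end{proof}

For example, let $\Pi_\lambda$ be the projector onto the $\lambda$-isotypic
subspace of $n$ copies of one party. The map
$\psi\mapsto\Pi_{\lambda^1}\otimes\cdots\otimes\Pi_{\lambda^m}\psi^{\otimes n}$
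is a direct sum of covariants of one type. Its squared norm is the probability
of the outcome $(\lambda^1,\ldots,\lambda^m)$ in local Schur sampling, called a
central weight in Ref.~\cite{Parella}. By Theorem~\ref{t:norm}, the $n$th root
of this probability is a monotone whenever all $\delta(\lambda^j)\le1$.

\section{Optimality of the criterion and the exponents}

In this section we construct covariants that attain our bounds. All parties
but the first are qubits of the smallest possible order, so the restriction
comes from the first party alone.

\begin{theorem}\label{t:sharp}
Let $n=3$ or $n\ge5$, and let $\lambda$ be a partition of $n$ with at most $N$
parts. There is a covariant $T$ on $\C^N\otimes(\C^2)^{\otimes(m-1)}$, for some
$m$, of type $\lambda$ at the first party and of order $0$ or $1$ at all the
others, with the following properties.

(a) If $\delta(\lambda)>1$, no strictly increasing function of $\|T(\psi)\|$ is
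an entanglement monotone.

(b) If $N=2$, then $M(T(\psi))^{2\alpha}$ is not a monotone for
$\alpha>2/(n+k)$. If also $k^2\le n$, then $\|T(\psi)\|^{2\alpha}$ is not a
monotone for $\alpha>\beta(n,k)$.
\end{theorem}

\begin{lemma}\label{l:real}
For such $n$ and $\lambda$ there is a covariant $T$ of this type with the
following property. For every positive definite density matrix $\rho$ and every
$p\in[0,1]$, some unit vector $\psi$ has $\rho_1=\rho$ and
\begin{equation}\label{e:cat}
0\ne T(\psi)\propto\sqrt p\,e_\lambda\otimes w_1
+\sqrt{1-p}\,e_{\bar\lambda}\otimes w_2 .
\end{equation}
Here $e_\lambda,e_{\bar\lambda}$ are unit vectors of weights
$\lambda,\bar\lambda$, and $w_1,w_2$ are unit product vectors. If
$\lambda=\bar\lambda$, we only claim this for $p=1$.
\end{lemma}

\begin{proof}
For each matching $\gamma$ of $\{1,\ldots,n\}$ with $\lfloor n/2\rfloor$ edges,
take a block of $L$ qubits, where $2^{L-1}\ge2n+N$. Let $R$ be the Hilbert
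space of all the blocks. Define a linear map $I$ on $R^{\otimes n}$ as follows.
On each qubit of block $\gamma$, and for each edge $\{c,c'\}$ of $\gamma$,
contract copies $c$ and $c'$ with $\epsilon=\bra{01}-\bra{10}$. If $n$ is odd,
one copy of each qubit remains. Let $\Pi$ be the orthogonal projection of
$(\C^N)^{\otimes n}$ onto $V_\lambda$. Then
$T(\psi)=(\Pi\otimes I)\psi^{\otimes n}$ is a covariant of the required type.

Consider the labels $(s,c)$ with $s\in\{1,2\}$ and $1\le c\le n$, and $N$
further labels $(0,i)$. In each block $\gamma$, assign distinct $L$-bit strings
to the labels so that two strings are bitwise complementary exactly when their
labels are $(s,c)$ and $(s,c')$, with $s\in\{1,2\}$ and $\{c,c'\}\in\gamma$.
The choice of $L$ makes this possible. Concatenating the blocks gives
orthonormal basis vectors $\phi_\ell\in R$, one for each label $\ell$.

Suppose that $I(\phi_{\ell_1}\otimes\cdots\otimes\phi_{\ell_n})\ne0$. Every
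pair $\{c,c'\}$ is an edge of some matching, so $\ell_c=(s,f(c))$ with a common
$s\in\{1,2\}$. Moreover $\{f(c),f(c')\}$ belongs to every matching that
contains $\{c,c'\}$. For $n=3$ and $n\ge5$, these matchings have no other
common edge. Hence $f$ preserves every pair, and so $f$ is the identity.
Conversely, $w_s=I(\phi_{(s,1)}\otimes\cdots\otimes\phi_{(s,n)})$ is a unit
product vector, which is the number $\pm1$ when $n$ is even.

Since $\Pi$ is onto and preserves weights, some basis tensor
$u_{1,1}\otimes\cdots\otimes u_{1,n}$ of weight $\lambda$ has a nonzero
projection. Reversing the basis of $\C^N$ gives a tensor
$u_{2,1}\otimes\cdots\otimes u_{2,n}$ of weight $\bar\lambda$, whose projection
has the same norm. Put
\begin{equation}
\psi=\sum_{s=1}^2\eta_s\sum_{c=1}^n u_{s,c}\otimes\phi_{(s,c)}
+\sum_{i=1}^N y_i\otimes\phi_{(0,i)},
\end{equation}
where $\eta_1^n=\varepsilon\sqrt p$ and $\eta_2^n=\varepsilon\sqrt{1-p}$. Then
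(\ref{e:cat}) holds for all $y_i\in\C^N$. Also
$\rho_1=\sum_{s,c}\eta_s^2u_{s,c}u_{s,c}^\dagger+\sum_iy_iy_i^\dagger$. For
small $\varepsilon>0$ we can choose the $y_i$ so that $\rho_1=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $T$ from Lemma~\ref{l:real}. For $H=\mathrm{diag}(h)$ with $\tr\rho H=0$,
consider the measurement $A_\pm=\sqrt{(1\pm tH)/2}$ with small $t$. Its
outcomes are $\sqrt{1\pm tH}\,\psi$, each with probability $1/2$. It violates
(\ref{e:mono}) for $\|T\|^{2\alpha}$ whenever $D>0$ in (\ref{e:D}).

(a) Take $p=1/2$, $\rho=1/N$ and
$h_i=(\lambda_i-\bar\lambda_i)/(\lambda_i+\bar\lambda_i)$, with $h_i=0$ where
the denominator vanishes. Then $\tr\rho H=0$, $Y=\pm\delta$ with equal
probabilities, and $\Ex(\mu\cdot h^2)=\delta$. Hence
\begin{equation}
\Phi(1\pm tH)=\Phi(1)\Big(1+\tfrac12(\delta^2-\delta)t^2+O(t^3)\Big).
\end{equation}
If $\delta>1$, both outcomes have a strictly larger value of $\|T\|$.

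(b) Take $h=(1-\theta,-\theta)$ and $\rho=\mathrm{diag}(\theta,1-\theta)$, with
small $\theta>0$. For the Mahler measure take $p=1$. Then $T(\psi)$ is $x_0^k$
times a form in the other variables, so $M(T)$ and $\|T\|$ change by the same
factor. As $\theta\to0$, we have $D\to(l+k)\big(\alpha(l+k)-1\big)$, which is
positive for $\alpha>2/(n+k)$.

For the norm, the same choice settles $k=0$. If $k\ge1$, choose $p$ so that
$u=(2p-1)k=a/(bn)$. This is possible because $a/(bn)=(n-k^2)/(n-1)\in[0,1]$. As
$\theta\to0$, all relations in (\ref{e:three}) and (\ref{e:4D}) become
equalities, and the expression (\ref{e:square}) is zero. Thus $D>0$ for
$\alpha>\beta(n,k)$ and small $\theta$.
\end{proof}

\section{Separable operations}

A separable operation is a measurement whose Kraus operators are products
$K_\nu=A_{\nu1}\otimes\cdots\otimes A_{\nu m}$. These operations include LOCC.
Bipartite pure-state monotones \cite{GG} and invariant monotones of degree two
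\cite{Gour} do not increase on average under them. The next theorem extends the
second fact.

\begin{theorem}\label{t:sep}
Let $F=\|T\|$ and $\kappa_j=\delta(\lambda^j)$, or, for qubits, let $F=M(T)$
and $\kappa_j=k_j/n$. If $\sum_j\kappa_j\le1$, then $F^{2/n}$ does not increase
on average under separable operations.
\end{theorem}

\begin{proof}
Let $T(\psi)\ne0$ and put
$\Phi(X_1,\ldots,X_m)=F(\sqrt{X_1}\otimes\cdots\otimes\sqrt{X_m}\,\psi)^2$. For
Hermitian $H_j$, put
$g(t_1,\ldots,t_m)=\log\Phi(e^{t_1H_1},\ldots,e^{t_mH_m})$.

First, $\log\Phi$ is smooth on positive definite matrices and $g$ is convex.
For the norm this holds because $e^g$ is a positive sum of exponentials. For
the Mahler measure, the substitution $x_j\mapsto A_j^Tx_j/\|A_j^Tx_j\|$ moves
the dependence on an invertible $A_j$ into smooth terms and a smooth Jacobian,
which proves smoothness. The function
$z\mapsto\log M(T(\bigotimes_je^{z_jH_j/2}\psi))^2$ is an average of logarithms
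of moduli of holomorphic functions, so it is plurisubharmonic. It equals
$g(\mathrm{Re}\,z)$, so $g$ is convex.

Second, there are density matrices $\sigma_j$, independent of the $H_j$, with
\begin{equation}\label{e:curv}
\partial_jg(0)=n\tr\sigma_jH_j,\qquad
\partial_j^2g(0)\le\kappa_j\,n\tr\sigma_jH_j^2 .
\end{equation}
For the norm, $\partial_jg(0)=\Ex Y$ is a positive linear functional of $H_j$
that equals $n$ at $H_j=1$. This defines $\sigma_j$, and
$\partial_j^2g(0)=\Var Y\le\delta\,\Ex(\mu\cdot h^2)$ by Lemma~\ref{l:var}. For
the Mahler measure, (\ref{e:key}) gives $n\sigma_j=l\,1+k\tau$. Since the
variance is concave in the state,
\begin{equation}
\partial_j^2g(0)=\int\sum_i\Var_{r_i}(H_j)\,dy
\le k\Var_\tau(H_j)\le k\Var_{\sigma_j}(H_j)\le k\tr\sigma_jH_j^2 .
\end{equation}
The middle inequality holds because $\sigma_j$ is a mixture of $\tau$ and the
maximally mixed qubit state, in which every variance is maximal.

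The Hessian of $g$ is positive semidefinite. By (\ref{e:curv}) and the
Cauchy--Schwarz inequality,
\begin{equation}
\sum_{i,j}\partial_i\partial_jg(0)
\le\Big(\sum_j\sqrt{\partial_j^2g(0)}\Big)^2\le n\sum_j\tr\sigma_jH_j^2 .
\end{equation}
Since $e^{tH}=1+tH+\frac12t^2H^2+O(t^3)$, the left side minus the right side is
the second derivative of $\log\Phi(1+tH_1,\ldots,1+tH_m)$ at $t=0$. The
argument applies to every vector in the orbit of $\psi$. Hence $\log\Phi$ is
jointly concave on positive definite matrices.

Scale each $X_j$ so that $\tr\sigma_jX_j=1$, and compare $\log\Phi$ with its
tangent plane at the identity. As $\Phi$ has degree $n$ in each $X_j$, this
gives
\begin{equation}
\Phi(X_1,\ldots,X_m)\le\Phi(1,\ldots,1)\prod_j(\tr\sigma_jX_j)^n .
\end{equation}
The bound extends to singular $X_j$, because $\Phi$ is nondecreasing in each
argument. With $\sigma=\bigotimes_j\sigma_j$, the average of $F^{2/n}$ after
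the operation is
\begin{equation}
\sum_\nu F(K_\nu\psi)^{2/n}
\le F(\psi)^{2/n}\sum_\nu\tr\sigma K_\nu^\dagger K_\nu=F(\psi)^{2/n}.\qedhere
\end{equation}
\end{proof}

The hypothesis cannot be weakened to $\max_j\kappa_j\le1$. For a set $S$ of
qubits of even size, let $B_S(\psi)$ be the projection of $\psi\otimes\psi$
that is antisymmetric on the qubits in $S$ and symmetric on the others. It is a
quadratic covariant, of order $0$ on $S$ and of order $2$ elsewhere. On seven
qubits put
\begin{equation}
T=B\,B',\qquad B=B_{\{4,5,6,7\}},\qquad B'=B_{\{1,\ldots,6\}} .
\end{equation}
Here $n=4$ and all orders are at most two, so $\|T\|^{1/2}$ is an entanglement
monotone by Theorem~\ref{t:norm}. The two factors involve different variables,
so $\|T\|=\|B\|\,\|B'\|$. Let $\mathcal C$ be the set of three-bit strings of
even weight, let $\bar c$ be the complement of $c$, and take
\begin{equation}
\psi=\frac13\Big(\sum_{c\in\mathcal C}\ket c\big(\ket{0c}+\ket{1\bar c}\big)
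+\ket{111}\ket{1110}\Big).
\end{equation}
Two basis states contribute to $B_S$ only if they are complementary on $S$.
Hence $B(\psi)$ is a nonzero multiple of
$\sum_{c\in\mathcal C}x_{1,c_1}^2x_{2,c_2}^2x_{3,c_3}^2$, and $B'(\psi)$ is a
nonzero multiple of $x_{7,0}^2$.

For $c\in\mathcal C$ and $0<t<1$, put
$X_c=\bigotimes_{j=1}^3\big(1+(-1)^{c_j}tZ_j\big)$, where $Z_j$ is the Pauli
matrix on qubit $j$. The average of the four $X_c$ is $1+t^3Z_1Z_2Z_3$. So the
operators $X_c/(4+4t^3)$, together with $2t^3\ket{c'}\bra{c'}/(1+t^3)$ for
$c'\notin\mathcal C$, form a separable measurement. The operator $\sqrt{X_c}$
multiplies $\|B\|^2$ by $(1+t^2)^3+8t^3$ and $\|B'\|^2$ by $(1-t^2)^3$. The
average of $\|T\|^{1/2}$ is therefore multiplied by at least
\begin{equation}
\frac{\big[(1-t^2)^3\big((1+t^2)^3+8t^3\big)\big]^{1/4}}{1+t^3}=1+t^3+O(t^4),
\end{equation}
which exceeds one for small $t$. In particular, this monotone is not a concave
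nondecreasing function of bipartite monotones and invariant monotones of degree
two. Monotones of $W$-class states that increase under separable operations
were found earlier by Chitambar, Cui and Lo \cite{CCL}.

\section{Pl\"ucker coordinates, hyperdeterminant and examples}

Let $P^j_{a,b}$ be the $2\times2$ minors of the coefficient matrix of $\psi$
whose rows are indexed by qubit $j$. By the Cauchy--Binet formula and
$\det\rho_j=\frac12(1-\tr\rho_j^2)$,
\begin{equation}
\sum_{a<b}|P^j_{a,b}|^2=\det\rho_j=\sum_{S\ni j}\|B_S\|^2 .
\end{equation}
The Pl\"ucker monotone of Ref.~\cite{Heydari} is thus proportional to
$(\sum_S|S|\,\|B_S\|^2)^{1/2}$. Theorem~\ref{t:mahler} shows that each of its
$2^{m-1}-1$ components gives a monotone $M(B_S)$ on its own.

As an example, consider three qubits. Write $P=P^1$, order the columns as
$00,01,10,11$, and let $y,z$ be the variables of qubits $2$ and $3$. Then
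\begin{align}
B_{\{1,3\}}&=P_{1,2}\,y_0^2+(P_{1,4}-P_{2,3})\,y_0y_1+P_{3,4}\,y_1^2,\\
B_{\{1,2\}}&=P_{1,3}\,z_0^2+(P_{1,4}+P_{2,3})\,z_0z_1+P_{2,4}\,z_1^2 .
\end{align}
The Pl\"ucker equation says that these two forms have the same discriminant,
which is Cayley's hyperdeterminant $\mathrm{Det}\,\psi$. A unitary brings any
binary quadratic form to $s_0x_0^2+s_1x_1^2$ with $s_0,s_1\ge0$, and
(\ref{e:roots}) then gives $M=s_0+s_1$. Hence
\begin{equation}
M(B_S)^2=\|B_S\|^2+\tfrac12|\mathrm{Det}\,\psi|,\qquad |S|=2 .
\end{equation}
The quantity $2M(B_{\{1,2\}})$ is the concurrence of assistance \cite{LVE}, and
we recover its monotonicity \cite{GMS}. The norm alone fails: converting the
GHZ state into a Bell pair raises $\|B_{\{1,2\}}\|^2$ from $1/8$ to $1/4$. The
cubic covariant has $n=3$ and $k_j=1$. Since $\beta(3,1)=1/2$, its norm is a
monotone, which is Szalay's theorem \cite{Szalay}.

The cubic covariant extends to any $m\ge3$. Take $m$ copies of $\psi$. Contract
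copies $1$ and $2$ with $\epsilon$ on qubits $1$ and $2$, contract copies $1$
and $j$ on each qubit $j\ge3$, and symmetrize the remaining indices. This
covariant $T_m$ has degree $m$ and all orders $m-2$, so $M(T_m)^{2/(m-1)}$ is a
monotone on all $m$-qubit states. Consider the $W$-class state
$a_0\ket{0\cdots0}+a_1\ket{10\cdots0}+\cdots+a_m\ket{0\cdots01}$. Each of the
$m$ contractions needs one excitation, and there are two ways to supply them,
with equal signs. So $T_m=\pm2a_1\cdots a_m\prod_jx_{j,0}^{m-2}$, and the
monotone equals $|2a_1\cdots a_m|^{2/(m-1)}$. Every invariant monotone vanishes
on these states.

Finally, let $L(\psi)$ be the localizable entanglement \cite{Popp}. This is the
largest average concurrence between qubits $1$ and $2$ that can be reached by
measuring the other $m-2$ qubits locally. With $B=B_{\{1,2\}}$,
\begin{equation}\label{e:LE}
(2/e)^{m-2}\,2M(B(\psi))\le L(\psi)\le2M(B(\psi)).
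\end{equation}
Indeed, $B(\psi)(x)$ is the determinant of the $2\times2$ matrix obtained by
contracting the other qubits with $x$. When those qubits are in a product
state, $2M(B)$ is the concurrence of the pair. The upper bound then follows
from Theorem~\ref{t:mahler}, and it holds for every LOCC protocol among all $m$
parties. Measuring in independent Haar-random bases gives the average
concurrence $2^{m-1}\int|B(\psi)(x)|\,dx$, and Jensen's inequality gives the
lower bound.

For a matrix product state of bond dimension two with qubits $1$ and $2$ at its
ends, $B$ is a product of binary quadratic forms. Measuring each qubit in the
basis that diagonalizes its form attains the upper bound in (\ref{e:LE}), in
agreement with Ref.~\cite{VMC}. For Bell pairs on qubits $1,3$ and $2,4$, the
upper bound is $0$, while the usual bound by the concurrence of assistance
\cite{Popp} is $1$. We do not claim that our bound is the smaller one for every
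state.

\section{Conclusion}

We have extended the construction of entanglement monotones from invariants and
Pl\"ucker coordinates to all covariants of multi-qubit states, using the Mahler
measure. For the Euclidean norm we have found the criterion
$\delta(\lambda)\le1$, valid in every local dimension. For $n=3$ and $n\ge5$,
this criterion and both qubit exponents are the best that can be stated in
terms of the type of the covariant, although a particular covariant may allow
more. Our condition for separable operations is only shown to be sufficient.
The best exponent for the norm in local dimension above two remains open.

\end{document}
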